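\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\claim}[2]{\medskip\noindent{\it Claim #1: #2}\medskip}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rank}{rank}

\title{Virtually Demushkin pro-$p$ groups and Nielsen realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

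\begin{document}
\maketitle

\begin{abstract}
We describe all pro-$p$ groups that have an open Demushkin subgroup. For odd
$p$ it follows that every finite $p$-group of outer automorphisms of a pro-$p$
surface group is conjugate to one induced by an action on the surface. For
$p=2$ this fails, in every genus at least $2$, for continuum many conjugacy
classes of involutions.
\end{abstract}

\section{Introduction}

This paper determines the structure of a pro-$p$ group $G$ with an open
Demushkin subgroup, that is, with an open subgroup satisfying Poincar\'e duality
in dimension $2$. Such a group has a largest finite normal subgroup, which we may
factor out. Its right action on $H^2(G,\Z_p[[G]])\cong\Z_p$ is given by the
\emph{orientation character} $\chi:G\to\Z_p^\times$. An involution $\sigma$ with
$\chi(\sigma)=-1$ is called a \emph{reflection}. There are none if $p$ is odd.

The description uses three kinds of building blocks.
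\begin{itemize}
\item A \emph{Demushkin word} in a free pro-$p$ group $F$ of finite rank is an
element $w\in F^p[F,F]$ such that $F/(w)$ is a Demushkin group or has order $2$.
If $F=1$, the identity counts as a Demushkin word.
\item A \emph{cone group} is a non-trivial finite cyclic $p$-group $\Pi$. We put
$\bar\Pi=\Pi$ and $\mu(\Pi)=1/|\Pi|$.
\item A \emph{mirror group} exists only for $p=2$. It is a pro-$2$ group
\[
\Pi=\gp{\sigma_0,\dots,\sigma_n,t\mid \sigma_i^2,\
(\sigma_{i-1}\sigma_i)^{m_i},\ \sigma_0^t=\sigma_n},
\]
where $n\ge0$ and $m_1,\dots,m_n>1$ are powers of $2$. We put
$\bar\Pi=\Pi/(\sigma_0,\dots,\sigma_n)\cong\Z_2$ and
$\mu(\Pi)=\sum_{i=1}^n(\frac1{2m_i}-\frac12)$.
\end{itemize}
Let $\Phi=F\amalg\Pi_1\amalg\dots\amalg\Pi_k$, where $F$ is free of rank $s$ and
each $\Pi_j$ is a cone group or a mirror group. Its Euler characteristic is
$\mu(\Phi)=1-s-k+\sum_j\mu(\Pi_j)$. Call $r\in\Phi$ \emph{admissible} if it
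projects to a Demushkin word in $F$ and to a generator of every $\bar\Pi_j$.

\begin{theorem}\label{t-main}
Let $G$ be a virtually Demushkin pro-$p$ group without non-trivial finite normal
subgroups. Then $G\cong\Phi/(r)$, with $\Phi$ as above, $\mu(\Phi)\le-1$ and $r$
admissible. Mirror groups occur in $\Phi$ exactly when $G$ contains a reflection.
Finite subgroups of $G$ are cyclic or dihedral, and every open Demushkin subgroup
$U$ satisfies
\[
2-\rank U=|G:U|\,(\mu(\Phi)+1).
\]
Conversely, $\Phi/(r)$ is virtually Demushkin whenever $\mu(\Phi)\le-1$ and $r$
is admissible.
\end{theorem}

In the absence of reflections the relator has a normal form.

\begin{theorem}\label{t-fuchs}
Let $G$ be as in Theorem \ref{t-main} and without reflections. Let
$q_1,\dots,q_k$ be the orders of its non-trivial maximal finite subgroups, one
for each conjugacy class. Then $G/\gp{\Tor(G)}=F(x_1,\dots,x_s)/(w)$ for a
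Demushkin word $w$, and for any such $w$
\[
G\cong\gp{x_1,\dots,x_s,c_1,\dots,c_k\mid c_1^{q_1},\dots,c_k^{q_k},\
w\,c_1\cdots c_k}.
\]
In particular the $q_i$ and the group $G/\gp{\Tor(G)}$ determine $G$.
\end{theorem}

One consequence is a pro-$p$ form of the Seifert fibre space theorem
(Corollary \ref{c-seifert}). Another is the first half of the following answer to
the Nielsen realization problem for pro-$p$ surface groups.

\begin{theorem}\label{t-nielsen}
Let $\Sigma$ be a closed surface of negative Euler characteristic, orientable if
$p$ is odd, and let $U$ be the pro-$p$ completion of $\pi_1\Sigma$.
\begin{enumerate}
\item[(i)] Let $P$ be a finite $p$-subgroup of $\Out(U)$ whose preimage in
$\Aut(U)$ contains no reflection. Then a conjugate of $P$ is induced by an action
of $P$ on $\Sigma$. The hypothesis holds if $p$ is odd, and also if $\Sigma$ is
orientable and $P$ preserves the orientation.
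\item[(ii)] Let $p=2$ and let $\Sigma$ be orientable. Then $\Out(U)$ has
$2^{\aleph_0}$ conjugacy classes of involutions, and $U$ has index $2$ in
$2^{\aleph_0}$ pairwise non-isomorphic pro-$2$ groups.
\end{enumerate}
\end{theorem}

Part (ii) has no counterpart in dimension one. After Scheiderer's work on
extensions by a group of order $p$ \cite{Sch99}, Herfort and Zalesskii described
the finitely generated virtually free pro-$p$ groups, first when torsion elements
have finite centralizers \cite{HZ08} and then in general \cite{HZ13}. All of them
are completions of abstract virtually free groups, so there are only countably
many. Nor does (ii) have a counterpart for abstract surface groups, where
realization always holds by Kerckhoff's theorem \cite{Ke} (see also \cite{EM}).

For pro-$p$ groups in dimension two, the torsion free case is the classification
of Demushkin, Serre and Labute \cite{La}. Actions of order prime to $p$ were
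studied by Wingberg \cite{Win} and B\"ockle \cite{Bo}. The work closest to
Theorem \ref{t-fuchs} is Wilkes' classification of pro-$p$ Poincar\'e duality
pairs of dimension two \cite{Wil}, in which boundary subgroups play the part of
our $c_i$. We do not classify the groups with reflections up to isomorphism, and
we do not treat finite subgroups of $\Out(U)$ that are not $p$-groups.

\medskip
As in \cite{HZ08}, the proofs rest on an integral representation of the group,
here a relation module. We show that it is free by means of the following result.

\begin{theorem}[Henn {\cite[Theorem 1.4]{He}}]\label{t-henn}
Let $G$ be a profinite group such that the ring $H^*(G,\F_p)$ is finitely
generated. Then for all large $n$ restriction gives an isomorphism
\[
H^n(G,\F_p)\longrightarrow\varprojlim_E H^n(C_G(E),\F_p).
\]
The limit is over the category of non-trivial elementary abelian $p$-subgroups
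$E$ of $G$ and the homomorphisms between them induced by conjugation.
\end{theorem}

The hypothesis holds if $G$ has an open subgroup with finite cohomology ring, and
$G$ then has finitely many conjugacy classes of such subgroups $E$
\cite[\S13]{Qu}. High degree cohomology was used to locate torsion and
centralizers in profinite groups by Scheiderer \cite{Sch96,Sch99}. We use it to
map a virtually free group onto $G$ with a free relation module. Poincar\'e
duality forces this module to have rank one, and the derivatives of the single
relator then restrict the finite subgroups and their centralizers.

Subgroups are closed, presentations are pro-$p$, and $(r)$ is the normal closure
of $r$. Coefficients are $\F_p$ when not indicated. For pro-$p$ trees we refer to
\cite{RZ}.

\section{Preliminary results}

Let $\Phi$ be a finitely generated pro-$p$ group and $\m$ the maximal ideal of
$\Z_p[[\Phi]]$. We identify $\m/(\m^2+p\Z_p[[\Phi]])$ with
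$H_1(\Phi)=\Phi/\Phi^p[\Phi,\Phi]$, and write $[a]$ for the class of $a\in\m$.
A character $\chi:\Phi\to\Z_p^\times$ is extended linearly to $\Z_p[[\Phi]]$, and
$\fa_\chi$ denotes the kernel of the extension.

The next statement collects standard facts. See \cite[I.4.5]{Se} for (i),
\cite[3.7.2 and 3.9.13]{NSW} for (ii) and (iii), and \cite{La} for (iv).

\begin{theorem}\label{t-dem}
\begin{enumerate}
\item[(i)] In a Demushkin group, open subgroups are Demushkin and subgroups of
infinite index are free.
\item[(ii)] A finitely generated pro-$p$ group $U$ is Demushkin if and only if
$\cd U=2$ and $H^2(U,\Z_p[[U]])\cong\Z_p$.
\item[(iii)] Let $F=F(x_1,\dots,x_s)$. An element $w\in F^p[F,F]$ is a Demushkin
word if and only if the classes $[\partial w/\partial x_i]$ of its Fox
derivatives form a basis of $H_1(F)$.
\item[(iv)] A Demushkin group is determined by its rank and the image of its
orientation character. If this image is finite, the group is the pro-$p$
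completion of a closed surface group, orientable for odd $p$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l-nak}
Elements of $\fa_\chi$ whose classes span $H_1(\Phi)$ generate $\fa_\chi$ as a
right ideal.
\end{lemma}

\begin{proof}
The right ideal $\fa_\chi$ is generated by the elements $g-\chi(g)$, where $g$
runs through a minimal generating set of $\Phi$. Their classes form a basis of
$H_1(\Phi)$. Hence $\fa_\chi/\fa_\chi\m\to H_1(\Phi)$ is bijective, and
Nakayama's lemma applies.
\end{proof}

The first part of the next proof is the argument used in \cite{HZ08} for
virtually free groups.

\begin{lemma}\label{l-isolated}
Let $G$ be virtually Demushkin, and suppose that all elements of order $p$ have
finite centralizers. Then $G$ has finitely many conjugacy classes of non-trivial
maximal finite subgroups. If $A_1,\dots,A_k$ represent them, then
$H^n(G)\to\bigoplus_jH^n(A_j)$ is bijective for large $n$.
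\end{lemma}

\begin{proof}
Finite subgroups have bounded order, and the non-trivial ones have finite
normalizers. Suppose that two maximal finite subgroups $A\ne B$ meet in $C\ne1$,
and choose them with $|C|$ maximal. A maximal finite subgroup containing $N_G(C)$
meets both $A$ and $B$ in more than $C$, so it equals both, a contradiction.

Thus a non-trivial finite subgroup lies in a unique maximal one, and the latter
is self-normalizing. So the category in Theorem \ref{t-henn} is equivalent to the
disjoint union of the categories of the $A_j$, with the same centralizers. In
particular $k$ is finite. Now apply that theorem to $G$ and to each $A_j$.
\end{proof}

\section{Adding one relator}

In this section each of $\Pi_1,\dots,\Pi_k$ is the pro-$p$ fundamental group of a
finite connected graph of non-trivial finite $p$-groups. We require that the edge
groups have order $p$ and that the vertex groups embed in $\Pi_j$.

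A cone group is the case of a single vertex. A mirror group with $n=0$ is
$C_2\times\Z_2$ and comes from one vertex and one loop. For $n>0$ it comes from a
circle with dihedral vertex groups $\gp{\sigma_{i-1},\sigma_i}$. These embed:
send the $\sigma_i$ to reflections of the plane in concurrent lines with
successive angles $\pi/m_i$, and $t$ to a suitable rotation. The image is a
finite dihedral $2$-group.

Let $F=F(x_1,\dots,x_s)$ and $\Phi=F\amalg\Pi_1\amalg\dots\amalg\Pi_k$. To obtain
a graph of groups for $\Phi$, add a vertex $v_0$ with $s$ \emph{free loops}, and
one \emph{connecting edge} from $v_0$ to the graph of each $\Pi_j$, all with
trivial groups. The other edges are called \emph{singular}. Put
$\mu(\Phi)=\sum_v|\Phi_v|^{-1}-\sum_e|\Phi_e|^{-1}$, which agrees with the
earlier definition. The standard pro-$p$ tree gives an exact sequence
\begin{equation}\label{e-tree}
0\to\bigoplus_e\Z_p[[\Phi/\Phi_e]]\xrightarrow{\ \partial\ }
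\bigoplus_v\Z_p[[\Phi/\Phi_v]]\to\Z_p\to0 .
\end{equation}
Define $D(g)=\sum_eD_e(g)e$ by $\partial D(g)=gv_0-v_0$, and put
\[
d_e(g)=D_e(g)N_e\in\Z_p[[\Phi]],\qquad\text{where } N_e=\sum_{h\in\Phi_e}h.
\]
Each $d_e$ is well defined and is a crossed homomorphism. For the $i$th free loop
it is the Fox derivative $\partial/\partial x_i$, which vanishes on all $\Pi_j$.
For the $j$th connecting edge it is $g\mapsto1-g$ on $\Pi_j$ and vanishes on the
other free factors. For a singular edge, the augmentation of $D_e(g)$ is the
coefficient of $e$ in the cycle that $g$ determines in the underlying graph. We
call it the \emph{multiplicity} of $e$ in $g$.

\begin{lemma}\label{l-span}
Let $r\in\Phi$ have projection $w\in F^p[F,F]$, and let $r_j$ be its image in
$H_1(\Pi_j)$. Then all $d_e(r)$ lie in $\m$. Their classes span $H_1(\Phi)$ if
and only if
\begin{enumerate}
\item[(a)] $w$ is a Demushkin word, and
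\item[(b)] each $H_1(\Pi_j)$ is spanned by $r_j$ together with, if $p=2$, the
generators of the groups of those edges of $\Pi_j$ that have odd multiplicity in
$r$.
\end{enumerate}
If all $\Pi_j$ are cone or mirror groups, this says that $r$ is admissible.
\end{lemma}

\begin{proof}
We have $H_1(\Phi)=H_1(F)\oplus\bigoplus_jH_1(\Pi_j)$. The $j$th connecting edge
contributes the class $-r_j$. If $e$ is singular and $\Phi_e=\gp z$, then
$N_e\equiv(z-1)^{p-1}$ modulo $p$. So $e$ contributes the class of $z$ if $p=2$
and the multiplicity is odd, and $0$ otherwise. The $s$ free loops contribute
classes whose projections to $H_1(F)$ are the $[\partial w/\partial x_i]$. Hence
the classes span if and only if these $s$ projections form a basis and the
remaining classes span $\bigoplus_jH_1(\Pi_j)$. Now use Theorem \ref{t-dem}(iii).

In a mirror group the multiplicity of every edge is, up to sign, the exponent sum
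of $t$, and $\dim H_1\ge2$. So (b) holds for it exactly when this exponent sum is
odd.
\end{proof}

Let $R$ be a normal subgroup of $\Phi$ meeting the edge groups trivially. Put
$G=\Phi/R$ and $\Lambda=\Z_p[[G]]$, and let $C_1\to C_0$ be the complex of
$R$-coinvariants of the first two terms of (\ref{e-tree}). The long exact
homology sequence of $R$ reads
\begin{equation}\label{e-rel}
0\to\bigoplus_v\Lambda\otimes_{\Phi_v}(R\cap\Phi_v)\ab\to R\ab
\xrightarrow{\ D\ }C_1\to C_0\to\Z_p\to0 ,
\end{equation}
and there is a similar sequence with coefficients in $\F_p$.

Suppose that $R$ meets the vertex groups trivially too, and that $R\ab$ is a free
$\Lambda$-module on the images of $u_1,\dots,u_\ell\in R$. For a finite subgroup
$A$ of $G$ we have $\Ext^i_\Lambda(\Z_p[[G/A]],\Lambda)=H^i(A,\Lambda)$. This
vanishes for $i>0$ and equals $(\sum_{a\in A}a)\Lambda$ for $i=0$. So
(\ref{e-rel}) computes $H^*(G,\Lambda)$, and
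\begin{equation}\label{e-dual}
H^2(G,\Lambda)\cong\Lambda^\ell\Big/\sum_e
\big(d_e(u_1),\dots,d_e(u_\ell)\big)\Lambda
\end{equation}
as right $\Lambda$-modules.

\begin{proposition}\label{p-one}
Let $G$ be virtually Demushkin with orientation character $\chi$. Suppose given
homomorphisms $\Pi_j\to G$, injective on the vertex groups, such that
$H^n(G)\to\bigoplus_jH^n(\Pi_j)$ is bijective for large $n$. Then for a suitable
$F$ they extend to an epimorphism $\Phi\to G$ whose kernel $R$ is normally
generated by one element. Every normal generator $r$ of $R$ satisfies (a) and (b)
of Lemma \ref{l-span}, and $\chi(d_e(r))=0$ for all $e$. For every open Demushkin
subgroup $U$ we have $2-\rank U=|G:U|(\mu(\Phi)+1)$.
\end{proposition}

\begin{proof}
Send $x_1,\dots,x_s$ to elements that give a basis of $H_1(G)$ modulo the images
of the $\Pi_j$. Then $\Phi\to G$ is onto, and its kernel $R$ projects into
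$F^p[F,F]$. As $R$ meets the vertex groups trivially, (\ref{e-tree}) shows that
$R$ is free. Put $M=R\ab$.

\claim{1}{$M$ is a finitely generated free $\Lambda$-module.}

The modules $C_0$ and $C_1$ are finitely generated and free over $\Z_p[[U]]$, and
$U$ is Demushkin. By (\ref{e-rel}), $M$ is finitely generated and projective over
$\Z_p[[U]]$. The Hochschild--Serre spectral sequence of $R$ has two rows and
gives exact sequences
\[
H^n(G)\to H^n(\Phi)\to\Ext^{n-1}_\Lambda(M,\F_p)\to H^{n+1}(G)\to H^{n+1}(\Phi).
\]
The outer maps are bijective for large $n$. Hence the minimal free resolution of
$M$, whose terms are finitely generated, has finite length $d$. If $d>0$, then
$\Ext^d_\Lambda(M,\Lambda)\ne0$ by Nakayama's lemma. But Shapiro's lemma
identifies this group with $\Ext^d_{\Z_p[[U]]}(M,\Z_p[[U]])=0$. So $d=0$.

\claim{2}{$M$ has rank one.}

In (\ref{e-dual}) all entries $d_e(u_i)$ lie in the maximal ideal, by Lemma
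\ref{l-span}. Hence $H^2(G,\Lambda)$ needs exactly $\ell$ generators. It is
isomorphic to $\Z_p$, so $\ell=1$.

\medskip
Thus $R$ is normally generated by one element. For any normal generator $r$,
formula (\ref{e-dual}) shows that the $d_e(r)$ generate the kernel of
$\chi:\Lambda\to\Z_p$ as a right ideal. So $\chi$ kills them, and their classes
span $H_1(G)$. This space is $H_1(\Phi)$ modulo $\sum_jr_j$, and each $r_j$ is
itself one of the classes, up to sign. Therefore the classes span $H_1(\Phi)$,
and Lemma \ref{l-span} applies. The last assertion follows by counting ranks over
$\Z_p[[U]]$ in (\ref{e-rel}).
\end{proof}

\begin{corollary}\label{c-local}
In the situation of Proposition \ref{p-one} the following hold.
\begin{enumerate}
\item[(i)] If the graph of $\Pi_j$ is a single vertex, then $\Pi_j$ is cyclic and
$\chi(\Pi_j)=1$.
\item[(ii)] If $\Pi_j=\gp z\times L$, with $z$ of order $p$ and $L\ne1$ free,
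given by a graph with one vertex, then $p=2$, $L\cong\Z_2$ and $\chi(z)=-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By (b), $\Pi_j=\gp c$ is cyclic and the exponent sum of $c$ in $r$ is prime
to $p$. So the connecting edge has $d_e(r)=u(1-c)$ with $u$ a unit, and
$\chi(d_e(r))=0$ gives $\chi(c)=1$.

(ii) The space $H_1(\Pi_j)$ has dimension $1+\rank L\ge2$. By (b) we get $p=2$
and $\rank L=1$, and the singular edge $e$ has odd multiplicity. Then $D_e(r)$ is
a unit, and $0=\chi(D_e(r))(1+\chi(z))$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{p-one} also applies when $U$ is free of finite
rank. Then $H^2(G,\Lambda)=0$, so $\ell=0$ and $G=\Phi$. Together with the proof
of Lemma \ref{l-isolated} this recovers the main theorem of \cite{HZ08}.
\end{remark}

\begin{proposition}\label{p-converse}
Suppose that all $\Pi_j$ are cone or mirror groups, that $\mu(\Phi)\le-1$, and
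that $r$ is admissible. Then $G=\Phi/(r)$ is virtually Demushkin.
\end{proposition}

\begin{proof}
We first find a character $\chi$ of $\Phi$ that kills all $d_e(r)$. Let $\chi$ be
trivial on the cone groups and equal to $-1$ on all generators $\sigma_i$ of the
mirror groups. This takes care of the singular edges and of the connecting edges
of the cone groups. Regard the values of $\chi-1$ on the $x_i$ and on the letters
$t$ of the mirror groups as unknowns in $p\Z_p$. The free loops and the remaining
connecting edges give as many equations as there are unknowns. These are power
series over $\Z_p$ with constant terms in $p\Z_p$. By the computation in Lemma
\ref{l-span}, their linear part is invertible modulo $p$. So Hensel's lemma gives
a solution.

By Lemmas \ref{l-span} and \ref{l-nak} the $d_e(r)$ generate $\fa_\chi$ as a
right ideal. Comparing coefficients of $v_0$ in $\partial D(r)=(r-1)v_0$ gives
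$r-1\in\fa_\chi$. So $\chi$ factors through $G$. In particular $R=(r)$ meets the
edge groups trivially, and (\ref{e-rel}) is available.

Suppose that $G$ is finite, and count dimensions in the $\F_p$-version of
(\ref{e-rel}). A vertex with $R\cap\Phi_v\ne1$ contributes at least as much to
the first term as to $C_0$. Therefore
\[
\dim H_1(R)\ge1-|G|\,\mu(\Phi)>|G|.
\]
This is impossible, because $H_1(R)$ is a cyclic $\F_p[G]$-module. So $G$ is
infinite.

Let $\lambda\in\Lambda$ satisfy $\lambda D(r)=0$ in $C_1$. Then
$\lambda d_e(r)=0$ for all $e$, so $\lambda g=\chi(g)\lambda$ for all $g\in G$.
Modulo any power of $p$, the element $\lambda$ is then fixed by an open subgroup.
As that subgroup is infinite, $\lambda=0$. Since $r$ generates $R\ab$, we
conclude that $R\ab\cong\Lambda$ and that $R\ab$ embeds in $C_1$. By
(\ref{e-rel}), $R$ meets the vertex groups trivially.

Choose an open normal subgroup $U$ of $G$ meeting the vertex groups trivially.
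Over $U$ the sequence (\ref{e-rel}) is a free resolution of length $2$, and
(\ref{e-dual}) gives $H^2(U,\Z_p[[U]])\cong H^2(G,\Lambda)\cong\Z_p$. So $U$ is
Demushkin by Theorem \ref{t-dem}(ii).
\end{proof}

\section{Proof of the main results}

Let $G$ be virtually Demushkin without non-trivial finite normal subgroups. By
Dicman's lemma, the centralizer of a non-trivial torsion element has infinite
index. For $p=2$ put $G^+=\chi^{-1}(1+4\Z_2)$, and for odd $p$ put $G^+=G$. Fix
an open normal Demushkin subgroup $U\le G^+$. The orientation character of an
open subgroup is the restriction of $\chi$.

The first lemma is a pro-$p$ counterpart of the description of fixed point sets
in Poincar\'e duality spaces (cf.\ \cite{Br}).

\begin{lemma}\label{l-smith}
Let $z\in G$ have order $p$. If $z$ is a reflection, then $C_U(z)\cong\Z_2$.
Otherwise $C_G(z)$ is finite.
\end{lemma}

\begin{proof}
All non-trivial finite subgroups of $G_1=U\rtimes\gp z$ have order $p$. Let
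$\gp{z_1},\dots,\gp{z_k}$ represent their conjugacy classes, with $z_1=z$. Their
centralizers in $G_1$ are the groups $\Pi_j=\gp{z_j}\times C_U(z_j)$, and Theorem
\ref{t-henn} gives $H^n(G_1)\cong\bigoplus_jH^n(\Pi_j)$ for large $n$. Each
$C_U(z_j)$ is free by Theorem \ref{t-dem}(i), and has finite rank since
$H^n(G_1)$ is finite. So Proposition \ref{p-one} applies to $G_1$. By Corollary
\ref{c-local}, either $C_U(z)=1$ and $\chi(z)=1$, or $p=2$, $C_U(z)\cong\Z_2$ and
$\chi(z)=-1$.
\end{proof}

\begin{lemma}\label{l-finite}
Let $A$ be a finite subgroup of $G$. Then $A\cap G^+$ is cyclic, and all other
elements of $A$ are reflections. Thus $A$ is cyclic or dihedral.
\end{lemma}

\begin{proof}
Let $L$ be an open subgroup of $G$ without reflections. By Lemmas \ref{l-smith}
and \ref{l-isolated}, Proposition \ref{p-one} applies to $L$ and its non-trivial
maximal finite subgroups. By Corollary \ref{c-local}(i), these are cyclic and lie
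in $\ker\chi$. The case $L=G^+$ gives the first assertion.

Let $a\in A\setminus G^+$, so that $p=2$ and $\chi(a)=-1$. If $a^2\ne1$, all
involutions of $U\gp a$ lie in $U\gp{a^2}\le G^+$. We may then take $L=U\gp a$
and obtain $\chi(a)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The converse is Proposition \ref{p-converse}, and the finite subgroups are given
by Lemma \ref{l-finite}. For the rest it suffices to find cone and mirror groups
that satisfy the hypothesis of Proposition \ref{p-one}, with mirror groups
present exactly when $G$ has a reflection. Indeed, $r$ is then admissible by
Lemma \ref{l-span}, and $\mu(\Phi)\le-1$ because Demushkin groups have rank at
least $2$.

If there are no reflections, take the groups $A_j$ of Lemma \ref{l-isolated},
which are cyclic. So assume that $p=2$ and that reflections exist.

Call an involution $\rho\in G^+$ a \emph{half-turn}. The finite group $C_G(\rho)$
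contains every finite subgroup that contains $\rho$, by Lemma \ref{l-finite}. So
it is a maximal finite subgroup, and it is self-normalizing. It is either cyclic
or dihedral of order at least $4$. In the second case we call it a \emph{corner}.
An elementary abelian subgroup of $G$ has order at most $4$. One of order $4$
contains one half-turn and two reflections. It lies in a unique corner and is its
own centralizer.

\claim{1}{For a reflection $\sigma$, either $C_G(\sigma)=\gp\sigma\times\Z_2$, or
$C_G(\sigma)=E\amalg_{\gp\sigma}E'$ with four-groups $E$ and $E'$.}

We have $C_G(\sigma)=\gp\sigma\times C$ with $C=C_{G^+}(\sigma)$, and $C$ is
virtually $\Z_2$ by Lemma \ref{l-smith}. It has no non-trivial finite normal
subgroup, as half-turns have finite centralizers. So $C$ is $\Z_2$ or
$C_2\amalg C_2$, which proves the claim.

We call $\sigma$ \emph{smooth} in the first case. Then $\sigma$ lies in no
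four-group, and $C_G(\sigma)$ is a mirror group with $n=0$. In the second case
every four-group containing $\sigma$ is conjugate in $C_G(\sigma)$ to exactly one
of $E$, $E'$.

Consider the conjugacy classes of pairs $(\sigma,E)$, where $\sigma$ is a
reflection in a four-group $E$. Each class of non-smooth reflections occurs in
exactly two of them. Each class of corners also belongs to exactly two of them,
since a corner is self-normalizing and has two conjugacy classes of reflections.
So we obtain a finite graph whose vertices are the classes of corners, whose
edges are the classes of non-smooth reflections, and whose half-edges are the
classes of pairs. All vertices have valency $2$, so it is a disjoint union of
circles.

Going round one circle we choose, one after another, reflections
$\sigma_0,\dots,\sigma_n$ such that the groups $\gp{\sigma_{i-1},\sigma_i}$
represent its vertices, and then $t\in G$ with $\sigma_0^t=\sigma_n$. This
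defines a homomorphism from a mirror group to $G$ that is injective on the vertex
groups. Let $\Pi_1,\dots,\Pi_k$ consist of these mirror groups, one for each
circle, together with representatives of the centralizers of smooth reflections
and of the cyclic centralizers of half-turns.

\claim{2}{$H^n(G)\to\bigoplus_jH^n(\Pi_j)$ is bijective for large $n$.}

Let $n\ge2$. An element of the limit in Theorem \ref{t-henn} is a family of
classes $a_\rho\in H^n(C_G(\rho))$ and $a_\sigma\in H^n(C_G(\sigma))$, one for
each conjugacy class of involutions. The only conditions are that $a_\rho$ and
$a_\sigma$ agree on $E$ whenever $E=\gp{\rho,\sigma}$ is a four-group. Thus the
cyclic $C_G(\rho)$ and the centralizers of smooth reflections contribute their
cohomology as direct summands.

Let $\sigma$ be non-smooth. Restriction from $E$ to $\gp\sigma$ is surjective.
By the Mayer--Vietoris sequence, $H^n(C_G(\sigma))$ therefore consists of the
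pairs in $H^n(E)\oplus H^n(E')$ that agree on $\gp\sigma$. So $a_\sigma$ is
determined by the classes of the adjacent corners, and it exists exactly when
these agree on $\gp\sigma$. Hence a circle contributes the families of classes on
its corners that agree on the edge groups.

For a corner $\gp{\sigma,\sigma'}$, restriction to $\gp\sigma$ and $\gp{\sigma'}$
is jointly surjective in positive degrees, as one sees from powers of classes of
degree one. So the Mayer--Vietoris sequence of the circle identifies the same
space of families with $H^n(\Pi_j)$. All these identifications are given by
restriction maps, and the claim follows from Theorem \ref{t-henn}.
\end{proof}

The next proof is by successive approximation, a method that goes back to
Demushkin and Labute.

\begin{proof}[Proof of Theorem \ref{t-fuchs}]
By the preceding proof $G=\Phi/R$, where
$\Phi=F\amalg\gp{c_1}\amalg\dots\amalg\gp{c_k}$ and the $\gp{c_j}$ represent the
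non-trivial maximal finite subgroups. Let $T$ be the normal closure of the $c_j$
in $\Phi$. Then $G/\gp{\Tor(G)}=\Phi/TR$ is the quotient of $F$ by a Demushkin
word.

Two minimal presentations of this group differ by an automorphism of $F$. So
after a change of basis the given word $w$ normally generates the image of $R$ in
$F$. Choose $r\in R$ projecting to $w$. If $s>0$, then $r\notin R^p[R,\Phi]$, so
$R=(r)$. If $s=0$, take for $r$ any normal generator. We regard $\chi$ as a
character of $\Phi$. It is trivial on $T$ by Corollary \ref{c-local}(i), so it
factors through $F$, and Proposition \ref{p-one} gives
\begin{equation}\label{e-char}
\chi(\partial w/\partial x_i)=0\qquad(1\le i\le s).
\end{equation}

For a normal subgroup $V\le T$ of $\Phi$, let $V^\chi$ be the subgroup generated
by all $gvg^{-1}v^{-\chi(g)}$ with $g\in\Phi$ and $v\in V$. It contains $[V,V]$,
and $V^\chi/[V,V]=\fa_\chi V\ab$. Choose a chain $T=T_0\ge T_1\ge\cdots$ of
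normal subgroups of $\Phi$ with $|T_n:T_{n+1}|\le p$ and trivial intersection.
Since $T_n/T_{n+1}$ is cyclic and $\chi(T)=1$,
\begin{equation}\label{e-step}
[T_n,T_n]=[T_n,T_{n+1}]\le T_{n+1}^\chi .
\end{equation}

The abelian group $T/T^\chi$ is generated by the $c_j$. So
$r\equiv wc_1^{a_1}\cdots c_k^{a_k}$ modulo $T^\chi$. The $a_j$ are prime to $p$,
because $r$ is admissible and $T^\chi\le\Phi^p[\Phi,\Phi]$. Replacing $c_j$ by
$c_j^{a_j}$, we may assume that $r\equiv r_0:=wc_1\cdots c_k$ modulo $T^\chi$.
The element $r_0$ is admissible, and $\chi$ kills all $d_e(r_0)$ by
(\ref{e-char}). By Lemmas \ref{l-span} and \ref{l-nak}, the $d_e(r_0)$ generate
$\fa_\chi$ as a right ideal.

We construct automorphisms $\alpha_n$ of $\Phi$ such that
$\alpha_n(x_i)\in Tx_i$, each $\alpha_n(c_j)$ is conjugate to $c_j$, and
\[
r\equiv\alpha_n(r_0)\pmod{T_n^\chi}.
\]
Start with the identity, and suppose that $\alpha_n$ is given. It preserves
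$\chi$, so the elements $\alpha_n(d_e(r_0))$ also generate $\fa_\chi$. Hence
there are $\delta_e\in T_n$ such that, in the module $T_n\ab$,
\[
r\,\alpha_n(r_0)^{-1}=\sum_e\alpha_n(d_e(r_0))\,\delta_e .
\]
Put $\alpha_{n+1}(x_i)=\delta_e\alpha_n(x_i)$, where $e$ is the $i$th free loop,
and $\alpha_{n+1}(c_j)=\delta_e\alpha_n(c_j)\delta_e^{-1}$, where $e$ is the
$j$th connecting edge. This endomorphism is bijective on $H_1(\Phi)$, hence is an
automorphism. The two maps $\Phi\to T_n\ab$ given by
\[
g\mapsto\alpha_{n+1}(g)\alpha_n(g)^{-1}\qquad\text{and}\qquad
g\mapsto\sum_e\alpha_n(d_e(g))\,\delta_e
\]
are crossed homomorphisms for the action through $\alpha_n$, and they agree on
the generators. So they agree on $r_0$, and $r\equiv\alpha_{n+1}(r_0)$ modulo
$[T_n,T_n]$. By (\ref{e-step}) the induction continues.

Since $\alpha_{n+1}\equiv\alpha_n$ modulo $T_n$, the $\alpha_n$ converge to an
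automorphism taking $r_0$ to $r$. Thus $G\cong\Phi/(r_0)$, and the $c_j$ have
order $q_j$ in this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nielsen}(i)]
The group $U$ has trivial centre, so the preimage $G$ of $P$ in $\Aut(U)$ is an
extension of $U$ by $P$. A finite normal subgroup of $G$ centralizes $U$ and is
therefore trivial. So Theorem \ref{t-fuchs} applies.

The group $\chi(G)$ is finite, because $\chi(U)$ is. If $s\ge2$, then
(\ref{e-char}), together with (\ref{e-dual}) for $F/(w)$, shows that $\chi$
induces the orientation character of $F/(w)$. By Theorem \ref{t-dem}(iv) we may
then take for $w$ the standard relator of a closed surface, orientable for odd
$p$. For $s=0$ and $s=1$ the same holds with the sphere and the projective plane.

So $G$ is the pro-$p$ completion of the fundamental group $\Delta$ of a closed
$2$-orbifold with cone points of orders $q_1,\dots,q_k$. As $\Delta$ is infinite,
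it acts properly and cocompactly on the plane. Its torsion elements are conjugate
to powers of the $c_j$, and these keep their orders in $G$. Hence the kernel of
$\Delta\to G/U=P$ is torsion free. It is the fundamental group of a closed
surface $\Sigma'$ on which $P$ acts, and its pro-$p$ completion is $U$.

For odd $p$ both $\Sigma$ and $\Sigma'$ are orientable. For $p=2$ orientability
is detected by the torsion of $U\ab$. The rank of $U$ then shows that $\Sigma$
and $\Sigma'$ are homeomorphic. A homeomorphism induces an automorphism of $U$
which conjugates $P$ to the group induced by the transported action on $\Sigma$.
\end{proof}

\begin{corollary}\label{c-seifert}
Let $p$ be odd, and let $\Gamma$ be a pro-$p$ Poincar\'e duality group of
dimension $3$ with a non-trivial procyclic normal subgroup. Then $\Gamma$ has
generators $x_1,\dots,x_s,c_1,\dots,c_k,h$ and defining relations
\[
h^{x_i}=h^{\theta_i},\qquad[h,c_j]=1,\qquad c_j^{q_j}=h^{b_j},\qquad
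w\,c_1\cdots c_k=h^b .
\]
Here $w$ is a Demushkin word in the $x_i$, the $q_j$ are powers of $p$, and
$\theta_i\in1+p\Z_p$, $b_j\in\Z_p^\times$, $b\in\Z_p$.
\end{corollary}

\begin{proof}
The quotient of $\Gamma$ by a non-trivial procyclic normal subgroup is virtually
Demushkin \cite[Corollary 1.3]{GJPZ}. The preimage of its largest finite normal
subgroup is torsion free and virtually $\Z_p$, hence is a procyclic group
$\gp h$. Lift to $\Gamma$ the presentation of $\Gamma/\gp h$ from Theorem
\ref{t-fuchs}. The $c_j$ centralize $h$ since $1+p\Z_p$ is torsion free, and the
$b_j$ are units since $\Gamma$ is torsion free.
\end{proof}

\section{An example}

We now show that the normal form of Theorem \ref{t-fuchs} has no analogue in the
presence of reflections, and prove Theorem \ref{t-nielsen}(ii).

Let $p=2$ and $g\ge2$. Let $F$ be free on $y_1,z_1,\dots,y_g,z_g$, and let
$\sigma$ be the automorphism that interchanges $y_i$ and $z_i$ for all $i$. For
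$\delta\in[F,F]$ put
\[
w=y_1z_1\cdots y_gz_g,\qquad t=w\,\delta\,\delta^\sigma,\qquad
U_\delta=F/(t^{-1}t^\sigma).
\]
The relator lies in $[F,F]$ and is congruent to $\prod_i[z_i,y_i]$ modulo
$[[F,F],F]$. So $U_\delta$ is a Demushkin group of rank $2g$ with torsion free
abelianization. By Theorem \ref{t-dem}(iv), it is isomorphic to the pro-$2$
completion $U$ of the orientable surface group of genus $g$.

The automorphism $\sigma$ inverts the relator. It therefore induces an
orientation reversing involution of $U_\delta$, and we put
$G_\delta=U_\delta\rtimes\gp\sigma$. In the language of Theorem \ref{t-main},
with $x_i=y_i\sigma$, this group has the single mirror group
$\gp\sigma\times\gp t$ and the relator
$t^{-1}x_1^2\cdots x_g^2\,\delta\delta^\sigma$. For $\delta=1$ it comes from a
reflection of the surface in one circle.

\begin{lemma}\label{l-inv}
The group $H_\delta=F/(t,t^\sigma)$ is determined by the isomorphism type of
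$G_\delta$.
\end{lemma}

\begin{proof}
The module $H^1(U_\delta)$ is free over $\F_2[\gp\sigma]$. So the
Hochschild--Serre spectral sequence gives $\dim H^n(G_\delta)\le2$ for $n\ge2$.
By Theorem \ref{t-henn}, for large $n$ this dimension is the sum of the total
dimensions of the rings $H^*(C_{U_\delta}(\tau))$, over the conjugacy classes of
involutions $\tau$. The group $C_{U_\delta}(\sigma)$ contains $t\ne1$, so it
contributes at least $2$. Hence all involutions are conjugate to $\sigma$, and
$C_{U_\delta}(\sigma)$ is procyclic. It equals $\gp t$, because $t$ is not in the
Frattini subgroup of $U_\delta$.

Thus $H_\delta$ is the quotient of $U_\delta=\ker\chi$ by the subgroup generated
by the centralizers in $U_\delta$ of all involutions of $G_\delta$.
\end{proof}

\begin{proposition}\label{p-many}
The groups $H_\delta$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{proposition}

\begin{proof}
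The abelianization $A=F\ab/\gp w\cong\Z_2^{2g-1}$ of $H_\delta$ does not depend
on $\delta$. Let $S=\F_2[[A]]$, with maximal ideal $\fn$. For $u\in F$ let
$\nabla u\in S^{2g}$ be the vector of images of the Fox derivatives of $u$. The
rows $\nabla t$ and $\nabla t^\sigma$ present the Alexander module of $H_\delta$
over $S$. Their $2\times2$ minors generate one of its Fitting ideals, say $\ff$.
So the orbit of $\ff$ under $\Aut(A)$ is an invariant of $H_\delta$.

Let $\Omega$ be the compact group of power series in $\F_2[[X]]$ that have only
terms of odd degree. Lift $\varphi\in\Omega$ to a series with coefficients $0$
and $1$. Put $c=y_1z_1y_1^{-1}z_1^{-1}$, and choose $\delta$ with image
$\varphi(z_1-1)\,c$ in the $\Z_2[[F\ab]]$-module $[F,F]\ab$. Write $\ff_\varphi$
for the resulting ideal. Since $c^\sigma=c^{-1}$, we have
\[
\nabla t=\nabla w+\psi\nabla c,\qquad
\nabla t^\sigma=\nabla w^\sigma+\psi\nabla c,\qquad
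\psi=\varphi(z_1-1)+\varphi(y_1-1).
\]
Put $P_i=\prod_{j<i}y_jz_j$. In the columns $y_i,z_i$, the vector $\nabla w$ has
entries $P_i$, $P_iy_i$, and $\nabla w^\sigma$ has entries $P_iz_i$, $P_i$. The
vector $\nabla c$ has entries $1-z_1$, $y_1-1$ in the columns $y_1,z_1$, and is
zero elsewhere.

The entry of $\nabla t$ in column $y_2$ is a unit. So $\ff_\varphi$ is generated
by the entries of $\nabla t^\sigma-z_2\nabla t$. For $i\ge2$ these are unit
multiples of $z_i-z_2$ and $1-z_2y_i$. Modulo these elements we have
$y_1=z_1^{-1}$, and $S$ becomes $\F_2[[X,Y]]$ with $X=z_1-1$ and $Y=z_2-1$. The
two remaining entries both become unit multiples of
\[
X+Y+XY\psi_\varphi(X),\qquad
\psi_\varphi(X)=\varphi(X)+\varphi\Big(\frac X{1+X}\Big).
\]
Hence $S/\ff_\varphi\cong\F_2[[X]]$, and in this ring $Y$ has order $1$.

Suppose that $\varphi-\varphi'$ has order $k$. As $k$ is odd,
$\psi_\varphi-\psi_{\varphi'}$ has order $k+1$. So the image of $\ff_{\varphi'}$
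in $S/\ff_\varphi$ is generated by $X^{k+3}$, and
\[
\ff_\varphi+\fn^N\ne\ff_{\varphi'}+\fn^N\qquad\text{for }N>k+3 .
\]
Take $N=2^m$ with $m\ge3$. Then the ideal $\ff_\varphi+\fn^N$ determines the
first $2^{m-1}-2$ odd coefficients of $\varphi$. On the other hand, $\Aut(A)$
acts on $S/\fn^N$ through $\mathrm{GL}_{2g-1}(\Z/2^m)$. So the set of those
$\varphi$ for which $\ff_\varphi$ lies in a given orbit has Haar measure at most
\[
2^{\,m(2g-1)^2-2^{m-1}+2}
\]
for every $m\ge3$. It is therefore a null set, and uncountably many orbits occur.

Finally, the closed ideals of $S$ form a compact metrizable space, on which the
compact group $\Aut(A)$ acts continuously, and $\ff_\varphi$ depends continuously
on $\varphi$. So the orbits that occur form a compact metrizable space. Being
uncountable, it has cardinality $2^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nielsen}(ii)]
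By Lemma \ref{l-inv} and Proposition \ref{p-many}, there are $2^{\aleph_0}$
pairwise non-isomorphic groups $G_\delta$, and each contains a copy of $U$ with
index $2$. As $\sigma$ acts non-trivially on $U\ab$, it defines an involution in
$\Out(U)$, whose preimage in $\Aut(U)$ is isomorphic to $G_\delta$. Conjugate
involutions have isomorphic preimages, so we obtain $2^{\aleph_0}$ conjugacy
classes.
\end{proof}

The mapping class group is countable. So all but countably many of these classes
contain no automorphism induced by a homeomorphism of the surface.

\end{document}
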